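\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathbf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\vn}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\pf}{\noindent{\em Proof:} }

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Convergence of the translation flow on holomorphic maps out of the poly-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman showed that the translates of a holomorphic retraction of the poly-plane onto its diagonal are close to a linear map for a set of times of density one, and left open whether they converge. We prove that they do, and we bound the total time spent away from the limit, with the best constant. We then treat arbitrary holomorphic maps and arbitrary divergent sequences in $\PSL_2(\R)$, and we determine the Hermitian symmetric spaces for which convergence holds.
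\end{abstract}

\maketitle

\section{Introduction}

Write $\H$ for the upper half-plane, fix $n\ge2$, and put $\one=(1,\ldots,1)$. The {\em translation flow} acts on holomorphic maps $f:\H^n\to\H$ by
$$f_t(z)=f(z-t\one)+t,\qquad t\in\R.$$
It preserves the family $\cD$ of maps with $f(\lambda\one)=\lambda$ for all $\lambda\in\H$. For $f\in\cD$, set $\alpha_j=\frac{\partial f}{\partial z_j}(i\one)$ and $\g(z)=\sum_j\alpha_jz_j$.

Gekhtman \cite{Ge} proved that, for each neighborhood $U$ of $\g$, the times $t\in[-r,r]$ with $f_t\notin U$ have measure $o(r)$. He left open whether $f_t$ converges to $\g$. We answer this question and obtain a sharp bound on the exceptional times. Below, $|E|$ is the Lebesgue measure of $E\subset\R$.

\medskip
{\bf Theorem \ref{Main}} (abridged). {\em For every $f\in\cD$, the maps $f_t$ converge locally uniformly to $\g$ as $|t|\to\infty$. For every $z\in\H^n$ and $\vn>0$,}
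$$\big|\{t\in\R:|f_t(z)-\g(z)|>\vn\}\big|\le\frac{2\pi}{\vn}\sum_{j=1}^n\alpha_j|z_j-\g(z)|^2.$$

The constant $2\pi$ is best possible whenever at least three of the $\alpha_j$ are nonzero. When exactly two are nonzero, the best constant is $4$. The total time spent outside $U$ is bounded independently of $f$. Unless $f=\g$, the error $f_t-\g$ has exact order $1/t$ outside a set of finite logarithmic measure. On the other hand, no rate of decay holds for all $f$ and all large $t$ (Theorem \ref{Sharp}).

We extend the convergence statement in three directions.
\begin{itemize}
\item The hypothesis $f\in\cD$ can be dropped. For any holomorphic $f:\H^n\to\H$, the orbit converges to an element of $\cD$ if and only if $f_t(i\one)\to i$, and the limit is then linear (Corollary \ref{Basin}).
\item Translations can be replaced by any divergent sequence in $\PSL_2(\R)$. This describes all orbit closures in $\cD$ (Corollary \ref{Orbit}).
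\item For maps between Hermitian symmetric spaces which carry one totally geodesic disk to another, we decide exactly when all unipotent orbits converge (Theorem \ref{Sym}). This settles the unipotent case, for these families of maps, of a general question raised in \cite{Ge}.
\end{itemize}

\subsection{Earlier work}
The family $\cD$ appears in Markovic's proof \cite{Ma} that the Carath\'eodory and Teichm\"uller metrics differ. He showed that periodic points of the flow are linear when $n=2$, and \cite{Ge} extends this to all $n$. Gekhtman and Markovic \cite{GM} used the density theorem to obtain a criterion for a Teichm\"uller disk to be a holomorphic retract. Recent progress on their conjectured classification of such disks is in \cite{LS,AANZ}. We do not address that conjecture, and we know of no earlier strengthening of the density theorem.

The proof in \cite{Ge} combines averaging with the extremality of $\g$. Ours represents $f-\g$ by Cauchy transforms. The Schur complement construction in Proposition \ref{Real} is modeled on the realization formulas in \cite{Kn,ATY}. Nontangential boundary behavior on the polydisk is studied in \cite{Ab,AMY}. In Section \ref{Div} we adapt the Hilbert space method of Agler, McCarthy and Young \cite{AMY} to tangential sequences.

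\subsection{The Schwarz lemma and Cauchy transforms}
For holomorphic $f:\H^n\to\H$, the Schwarz lemma reads
\begin{equation}\label{SP}
\frac{|f(z)-f(w)|^2}{\im f(z)\im f(w)}\le\max_j\frac{|z_j-w_j|^2}{\im z_j\im w_j}.
\end{equation}
Equivalently, $f$ does not increase hyperbolic distance $d$. In curvature $-1$ we have $|\log|a/b||\le d(a,b)$ and $e^{d(a,i)}\le|a+i|^2/\im a$. So every holomorphic $P$ on $\H^n$ with $\im P\ge0$ satisfies
\begin{equation}\label{Har}
|P(z)|\le|P(i\one)|\max_j\frac{|z_j+i|^2}{\im z_j}.
\end{equation}
If $f\in\cD$, then taking $w=iR\one$ in \eqref{SP} and letting $R\to\infty$ gives Julia's inequality
\begin{equation}\label{Jul}
\im f(z)\ge\min_j\im z_j.
\end{equation}

The Cauchy transform of a finite complex measure $\nu$ on $\R$ is
$$G_\nu(\lambda)=\int\frac{d\nu(s)}{s-\lambda},\qquad\lambda\in\H.$$
It satisfies $|G_\nu(\lambda)|\le\|\nu\|/\im\lambda$ and $-i\eta G_\nu(i\eta)\to\nu(\R)$ as $\eta\to\infty$. By dominated convergence, it tends to $0$ along horizontal lines.

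We use two standard consequences of Nevanlinna's representation. Let $P$ be holomorphic on $\H$ with $\im P\ge0$. First, $P(i\eta)/(i\eta)\to\inf_\lambda\im P(\lambda)/\im\lambda$ as $\eta\to\infty$. Second, if $P(i\eta)=O(1/\eta)$, then $P=G_\nu$ for a unique finite positive measure $\nu$.

We also use the Phragm\'en--Lindel\"of principle. A function which is holomorphic near $\H\cup\R$, has polynomial growth there, and is bounded on $\R$, is bounded on $\H$. It is therefore the Poisson integral of its boundary values.

\subsection{The families $\cD_\alpha$}
As shown in \cite{Ge}, the partial derivatives of $f\in\cD$ are constant along the diagonal, and the $\alpha_j$ are nonnegative with sum $1$. Let $\cD_\alpha\subset\cD$ consist of the maps with a given vector $\alpha$. This set is compact, by \eqref{SP} and Montel's theorem. It is invariant under the action
$$(\gamma\cdot f)(z)=\gamma f(\gamma^{-1}z_1,\ldots,\gamma^{-1}z_n),\qquad\gamma\in\PSL_2(\R).$$
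Define
$$S(z)=\sum_j\alpha_j(z_j-\g(z))^2,\qquad V(z)=\sum_j\alpha_j|z_j-\g(z)|^2=S(\re z)+S(\im z).$$
Neither changes when a multiple of $\one$ is added to $z$. We write $S(\cdot,\cdot)$ for the bilinear form of $S$. Its rank is one less than the number of nonzero $\alpha_j$.

For real $x,y$, we have
$$V(x+iy)^2-|S(x+iy)|^2=4\big(S(x)S(y)-S(x,y)^2\big).$$
So $|S(x+iy)|=V(x+iy)$ exactly when $s\mapsto S(x+sy)$ is the square of a real polynomial. This always holds if at most two $\alpha_j$ are nonzero.

\subsection{An example in dimension two}
Let $\g(z)=\frac12(z_1+z_2)$. The conjugates of $\g$ other than $\g$ itself are the maps $\g+S/(r-\g)$ with $r\in\R$. Averaging them against a probability measure $\sigma$ gives a map $f\in\cD$ with
$$f_t(z)-\g(z)=\tfrac14(z_1-z_2)^2\,G_\sigma(\g(z)-t).$$
For these maps, the flow is a Cauchy transform evaluated along a horizontal line. We will see that the same is true of every map in $\cD$, in every dimension.

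\subsection{Outline}
In Section \ref{Meas} we represent $f-\g$ by Cauchy transforms and attach to $f$ a measure $\mu_f$ with values in quadratic forms. In Section \ref{Rig} we show that $\mu_f$ determines the size of $f-\g$ up to constants. Section \ref{MR} contains the main result and its sharpness. Sections \ref{Div} and \ref{HSS} give the extensions. The one-variable estimates are proved in the Appendix.

\section{Representation by Cauchy transforms}\label{Meas}

Fix $f\in\cD_\alpha$ and put $\varphi=f-\g$. Both $\varphi$ and $d\varphi$ vanish on the diagonal. Hence
$$Q_\lambda(v)=\lim_{\zeta\to0}\zeta^{-2}\varphi(\lambda\one+\zeta v)$$
is a quadratic form on $\C^n$ with $Q_\lambda(v+c\one)=Q_\lambda(v)$. It is holomorphic in $\lambda$ and continuous in $f$. The corresponding form for $f_t$ is $Q_{\lambda-t}$.

By a {\em form-valued measure} we mean a finite measure with values in the positive semidefinite quadratic forms on $\R^n$. Such forms are extended complex-bilinearly to $\C^n$.

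\begin{Proposition}\label{RealPts}
There is a unique form-valued measure $\mu_f$ on $\R$ with $Q_\lambda=G_{\mu_f}(\lambda)$. Its total mass $M_f=\mu_f(\R)$ satisfies $M_f\le S$. For each $x\in\R^n$, there is a positive measure $\nu_x$ of mass $M_f(x)$ such that
$$\varphi(x+\lambda\one)=G_{\nu_x}(\lambda),\qquad\lambda\in\H.$$
\end{Proposition}

\pf By \eqref{Jul}, $\im\varphi(x+\lambda\one)\ge0$ for real $x$. Consequently $\im Q_\lambda(x)\ge0$ as well. By \eqref{SP}, we have $|\varphi(i\eta\one+v)|\le C\eta$ for $\|v\|_\infty\le\eta/2$. So for fixed $v\in\C^n$, Cauchy's estimates give
\begin{equation}\label{Tay}
Q_{i\eta}(v)=O(\eta^{-1}),\qquad\varphi(v+i\eta\one)=Q_{i\eta}(v)+O(\eta^{-2})\qquad(\eta\to\infty).
\end{equation}
Thus $Q_\lambda(x)$ and $\varphi(x+\lambda\one)$ are Cauchy transforms of positive measures of equal mass. By uniqueness, the first measure depends quadratically on $x$. This defines $\mu_f$.

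To bound $M_f$, let $\tilde f$ be the conjugate of $f$ by $\lambda\mapsto-1/\lambda$. At the point with coordinates $-1/(\lambda+\zeta x_j)$, the value of $f$ is $-1/\lambda+\delta$, where
$$\delta=\frac{\zeta\g(x)}{\lambda^2}+\zeta^2\Big(\frac{Q_{-1/\lambda}(x)}{\lambda^4}-\frac{\sum_j\alpha_jx_j^2}{\lambda^3}\Big)+O(\zeta^3).$$
Hence $\tilde f(\lambda\one+\zeta x)=\lambda+\lambda^2\delta+\lambda^3\delta^2+O(\zeta^3)$, and the form attached to $\tilde f$ is
\begin{equation}\label{Inv}
\tilde Q_\lambda=\lambda^{-2}Q_{-1/\lambda}-\lambda^{-1}S.
\end{equation}
The inequality $\im\tilde Q_{i/\eta}(x)\ge0$ now says that $\eta\im Q_{i\eta}(x)\le S(x)$. Letting $\eta\to\infty$ gives $M_f(x)\le S(x)$.\qed

\medskip
We next pass from real to complex points. The main issue is to do so without losing a constant factor.

\begin{Proposition}\label{Cx}
Let $z\in\C^n$ have $\im z_j\ge0$ for all $j$. There is a complex measure $\nu_z$ with
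$$\varphi(z+\lambda\one)=G_{\nu_z}(\lambda)\quad(\lambda\in\H),\qquad\|\nu_z\|\le V(z),\qquad\nu_z(\R)=M_f(z).$$
If $|S(z)|=V(z)$, one can take $\nu_z$ to be $S(z)$ times a positive measure of mass at most $1$.
\end{Proposition}

\pf The idea is to join $z$ to real points by a half-plane, and then to use the positivity of the measures $\nu_x$ through a moment inequality.

Write $z=x+iy$ and $V=V(z)$. For $s\in\R$, we have
$$\|\nu_{x+sy}\|\le S(x+sy)\le V(1+s^2).$$
For $\lambda\in\H$, the function $\zeta\mapsto\varphi(x+\zeta y+\lambda\one)$ is holomorphic near $\H\cup\R$. It has polynomial growth by \eqref{Har}. By Phragm\'en--Lindel\"of, its quotient by $(\zeta+i)^2$ is bounded.

Let $\mathcal A\subset C_0(\R)$ be the closed linear span of the functions $k_\lambda(r)=(r-\lambda)^{-1}$, $\lambda\in\H$. Partial fractions show that $\mathcal A$ is an algebra. For $b\in\mathcal A$, put
$$\psi_b(s)=(s+i)^{-2}\int b\,d\nu_{x+sy},\qquad s\in\R.$$
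Then $\|\psi_b\|_\infty\le V\|b\|_\infty$. Each $\psi_b$ extends continuously to a bounded holomorphic function on $\H$: we have just seen this for $b=k_\lambda$, and the property passes to linear combinations and uniform limits. Moreover,
$$\varphi(z+\lambda\one)=-4\psi_{k_\lambda}(i).$$

We claim that $|\psi_b(i)|\le V/4$ whenever $\|b\|_\infty<1$. Put $u(s)=\frac{s-i}{s+i}$, and let $d\omega=\frac{ds}{\pi(1+s^2)}$ be harmonic measure at $i$. Define
$$m_k=\int\Big(\int\big(u(s)b(r)\big)^k\,d\nu_{x+sy}(r)\Big)\frac{d\omega(s)}{1+s^2},\qquad k\ge0.$$
Then
$$m_0\le\int\frac{S(x+sy)}{1+s^2}\,d\omega(s)=\frac V2.$$
For $k\ge1$, we have $m_k=\int u^{k-1}\psi_{b^k}\,d\omega$. Since $u(i)=0$, this gives $m_1=\psi_b(i)$ and $m_k=0$ for $k\ge2$. Now integrate the inequality
$$0\le\re\frac{1+ub}{1-ub}=1+2\re\sum_{k\ge1}(ub)^k.$$
The result is $0\le V/2+2\re\psi_b(i)$. Multiplying $b$ by unimodular constants proves the claim.

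The functional $b\mapsto-4\psi_b(i)$ thus has norm at most $V$. By the Hahn--Banach and Riesz theorems, it is given by a measure $\nu_z$ with $\|\nu_z\|\le V$. The formula for $\nu_z(\R)$ follows from \eqref{Tay}.

Finally, suppose $|S(z)|=V>0$; the case $V=0$ is trivial. Then $S(x+sy)=p(s)^2$ for a nonzero real polynomial $p$ of degree at most $1$. On the real axis, the function
$$\zeta\mapsto\varphi(x+\zeta y+\lambda\one)/p(\zeta)^2$$
has nonnegative imaginary part and modulus at most $1/\im\lambda$. In particular, a zero of $p$ is a removable singularity. By Phragm\'en--Lindel\"of, both inequalities hold at $\zeta=i$. Since $p(i)^2=S(z)$, the function $\lambda\mapsto\varphi(z+\lambda\one)/S(z)$ is the Cauchy transform of a positive measure of mass at most $1$.\qed

\medskip
The inequality $M_f\le S$ is the only restriction on $\mu_f$.

\begin{Proposition}\label{Real}
Every form-valued measure $\mu$ on $\R$ with $\mu(\R)\le S$ equals $\mu_f$ for some $f\in\cD_\alpha$.
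\end{Proposition}

\pf We may assume $S\ne0$. Regard $z$ as a function on the probability space $(\{1,\ldots,n\},\alpha)$, and choose a real orthonormal basis of $L^2(\alpha)$ starting with $\one$. Multiplication by $z$ has matrix
$$\begin{pmatrix}\g(z)&b(z)^T\\ b(z)&Z(z)\end{pmatrix},$$
whose imaginary part is positive definite for $z\in\H^n$. We have $S=b^Tb$, $b(\one)=0$ and $Z(\one)=I$. Write $\mu=b^Tm\,b$, where $m$ is a measure with values in real positive semidefinite matrices and $m(\R)\le I$.

Suppose first that $m(\R)$ is invertible. Then $G=G_m(\lambda)$ has positive definite imaginary part, so it is invertible. By Cauchy--Schwarz,
$$\|Gv\|^2\le\int\frac{d\langle m(s)v,v\rangle}{|s-\lambda|^2}=\frac{\langle(\im G)v,v\rangle}{\im\lambda}.$$
Since $\im(-G^{-1})=(G^{-1})^*(\im G)G^{-1}$, the matrix $\Phi(\lambda)=-G_m(\lambda)^{-1}-\lambda I$ has $\im\Phi\ge0$. Set
$$f(z)=\g(z)-b(z)^T\big(Z(z)+\Phi(\g(z))\big)^{-1}b(z).$$
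This is a Schur complement of a matrix with positive definite imaginary part, so $\im f>0$. As $b$ vanishes on the diagonal, $f\in\cD_\alpha$ and
$$Q_\lambda=-b^T(\lambda I+\Phi(\lambda))^{-1}b=G_\mu(\lambda).$$
In general, apply this construction to $(1-\vn)\mu+\vn S\delta_0$, let $\vn\to0$, and use the compactness of $\cD_\alpha$.\qed

\section{A rigidity estimate}\label{Rig}

For a quadratic form $Q$, let $\|Q\|$ be the maximum of $|Q|$ on $[-1,1]^n$. Let $\|\cdot\|_K$ denote the supremum norm on $K$. The next result says that the second derivatives of $f$ at a single point control its distance from $\g$, with linear dependence.

\begin{Proposition}\label{Comp}
Let $K\subset\H^n$ be compact with nonempty interior. There is a constant $C$, depending only on $K$, such that for all $f\in\cD$ and $t\in\R$,
$$C^{-1}\|G_{\mu_f}(i-t)\|\le\|f_t-\g\|_K\le C\|G_{\mu_f}(i-t)\|.$$
\end{Proposition}

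\pf Replacing $f$ by $f_t$, we may take $t=0$. We must then compare $\|\varphi\|_K$ with $\|Q_i\|$.

Let $x\in\R^n$ have least coordinate $x_-$ and greatest coordinate $x_+>x_-$. Put $\theta=(x-x_-\one)/(x_+-x_-)$, and define $\Lambda:\H^2\to\H^n$ by
\begin{equation}\label{Slice}
\Lambda(w_1,w_2)=w_1\one+(w_2-w_1)\theta.
\end{equation}
The function $P(w)=\varphi(\Lambda(w))/(w_2-w_1)^2$ is holomorphic on $\H^2$, and $P(i,i)=Q_i(\theta)$. At $z=\Lambda(w)$, we have $S(z)=(w_2-w_1)^2S(\theta)$ and $V(z)=|S(z)|$. So the last part of Proposition \ref{Cx} gives $\im P\ge0$. Applying \eqref{Har} at $w=(x_-+i\delta,x_++i\delta)$, we obtain
\begin{equation}\label{Poly}
|\varphi(x+i\delta\one)|\le\delta^{-1}\|x\|_\infty^2(\|x\|_\infty+1+\delta)^2\,\|Q_i\|.
\end{equation}
This also holds when $x\in\R\one$, as the left side is then zero.

Choose $\delta>0$ so that each $z\in K$ has the form $x+iy+i\delta\one$ with all $y_j\ge0$. By \eqref{Poly}, the function
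$$\zeta\mapsto(\zeta+i)^{-4}\varphi(x+\zeta y+i\delta\one)$$
is bounded on $\R$ by $C'\|Q_i\|$, where $C'$ depends only on $K$. By Phragm\'en--Lindel\"of, $|\varphi(z)|\le16C'\|Q_i\|$. This is the upper bound.

It follows that the functions $\varphi/\|Q_i\|$, for $f\in\cD$ with $Q_i\ne0$, form a normal family. Every limit has a nonzero second-order term at $i\one$, so it cannot vanish on $K$. This gives the lower bound.\qed

\section{The main result}\label{MR}

We now combine the representation of Section \ref{Meas} with the estimates of the Appendix. For $f\in\cD_\alpha$, write
$$T_f(z,\vn)=\big|\{t\in\R:|f_t(z)-\g(z)|>\vn\}\big|.$$
A set $E\subset\R$ has {\em finite logarithmic measure} if $\int_E dt/(1+|t|)<\infty$.

\begin{Theorem}\label{Main}
Let $f\in\cD_\alpha$.
\begin{enumerate}
\item[(a)] $f_t\to\g$ locally uniformly as $|t|\to\infty$.
\item[(b)] $T_f(z,\vn)\le2\pi V(z)/\vn$ for all $z\in\H^n$ and $\vn>0$. If $|S(z)|=V(z)$, then $2\pi$ can be replaced by $4$.
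\item[(c)] For compact $K\subset\H^n$, the set $\{t:\|f_t-\g\|_K>\vn\}$ has measure at most $C_K/\vn$, where $C_K$ depends only on $K$.
\item[(d)] $\vn T_f(z,\vn)\to2|M_f(z)|$ as $\vn\to0$. Moreover, $t(f_t-\g)\to M_f$ locally uniformly as $|t|\to\infty$ outside a set of finite logarithmic measure. The form $M_f$ is zero only if $f=\g$.
\end{enumerate}
\end{Theorem}

\pf Given $z\in\H^n$, put $\eta=\min_j\im z_j$ and apply Proposition \ref{Cx} to $z-i\eta\one$. We obtain a measure $\nu$ with
\begin{equation}\label{Flow}
f_t(z)-\g(z)=G_\nu(i\eta-t),\qquad\|\nu\|\le V(z),\qquad\nu(\R)=M_f(z).
\end{equation}
Hence $f_t(z)\to\g(z)$. Since $\cD_\alpha$ is compact, (a) follows. Part (b) follows from \eqref{Flow}, the last part of Proposition \ref{Cx}, and Lemma \ref{Weak}.

A quadratic form is determined by its values at the vectors $e_j+e_k$, where $e_1,\ldots,e_n$ is the standard basis. So, by Proposition \ref{Comp}, $\|f_t-\g\|_K$ is at most a constant times
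\begin{equation}\label{Fin}
\max_{j,k}\big|G_{\mu_f}(i-t)(e_j+e_k)\big|.
\end{equation}
These are Cauchy transforms of positive measures of mass at most $4$. Lemma \ref{Weak} now gives (c).

The first assertion of (d) follows from \eqref{Flow} and Lemma \ref{Asy}. For the second, apply Lemma \ref{Asy} to the measures in \eqref{Fin}, and to those in \eqref{Flow} for a countable dense set of points $z$. Remove a bounded piece from each exceptional set, so that their union $E$ has finite logarithmic measure. As $|t|\to\infty$ outside $E$, the functions $t(f_t-\g)$ are locally bounded and converge to $M_f$ on a dense set. So they converge locally uniformly. Finally, if $M_f=0$, then $\mu_f=0$, and $f=\g$ by Proposition \ref{Comp}.\qed

\medskip
To state the sharpness of these bounds, put
$$W(z)=\sup\{\vn T_f(z,\vn):f\in\cD_\alpha,\ \vn>0\}.$$

\begin{Theorem}\label{Sharp}
\begin{enumerate}
\item[(a)] For every $z\in\H^n$, we have $4V(z)\le W(z)\le2\pi V(z)$. The lower bound is an equality if $|S(z)|=V(z)$. The upper bound is an equality if $S(z)=0$.
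\item[(b)] Suppose at least two $\alpha_j$ are nonzero. Let $\rho(t)>0$ tend to $0$ as $t\to\infty$. Then some $f\in\cD_\alpha$ satisfies $\limsup_{t\to\infty}\|f_t-\g\|_K/\rho(t)=\infty$ for every compact $K$ with nonempty interior.
\end{enumerate}
\end{Theorem}

If at least three $\alpha_j$ are nonzero, then $S$ has rank at least $2$, so some $z\in\H^n$ has $S(z)=0<V(z)$. Thus (a) gives the best constants stated in the Introduction, for every $\alpha$.

\medskip
\pf The upper bounds in (a) are in Theorem \ref{Main}. For the lower bounds, we first show that
\begin{equation}\label{Low}
W(z)\ge c\,\big|\{t:|G_\mu(t+i\eta)(z)|>c\}\big|
\end{equation}
for all $c,\eta>0$ and all form-valued measures $\mu$ with $\mu(\R)\le S$. Choose $f$ with $\mu_f=\mu$, by Proposition \ref{Real}. For $R>0$, the map
$$f^R(z)=Rf(z/R+i\eta\one)-i\eta R$$
lies in $\cD_\alpha$, by \eqref{Jul}. As $R\to\infty$,
$$R\big((f^R)_{-Rt}(z)-\g(z)\big)=R^2\varphi\big((t+i\eta)\one+z/R\big)\longrightarrow G_\mu(t+i\eta)(z),$$
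locally uniformly in $t$. If $J$ is a compact subset of the set in \eqref{Low}, then $T_{f^R}(z,c/R)\ge R|J|$ for large $R$. This proves \eqref{Low}.

Next, choose a unimodular $\kappa$ with $\kappa^2S(z)$ real, and write $\kappa z=a+ib$ with $a,b\in\R^n$. Then $S(a,b)=0$. The numbers $A=S(a)$ and $B=S(b)$ have sum $V(z)$. Let $\sigma_A$ be the semicircle probability measure on $[-2A,2A]$. Its Cauchy transform
$$G_{\sigma_A}(\lambda)=\frac{-\lambda+\sqrt{\lambda^2-4A^2}}{2A^2}$$
is continuous up to $\R$ and has modulus $1/A$ on $[-2A,2A]$. Take
$$\mu=\frac{S(\cdot,a)^2}{A}\,\sigma_A+\frac{S(\cdot,b)^2}{B}\,(\sigma_B*\delta_L),$$
omitting a term if its denominator vanishes. Bessel's inequality gives $\mu(\R)\le S$, and
$$\kappa^2G_\mu(\lambda)(z)=AG_{\sigma_A}(\lambda)-BG_{\sigma_B}(\lambda-L).$$
Given $c<1$, take $L$ large and $\eta$ small. The set in \eqref{Low} then contains disjoint intervals of lengths $4A$ and $4B$. Hence $W(z)\ge4V(z)$.

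Now suppose $S(z)=0<V=V(z)$, and write $z=a+ib$. Then $S(a,b)=0$ and $S(a)=S(b)=V/2$. Fix an interval $J$ with $|J|<2\pi$. Choose an outer function $F$ in the Hardy space $H^1(\H)$ with $|F|=1$ on $J$ and $\int_\R|F|=2\pi$. The measure $d\nu=F\,ds/(2\pi i)$ satisfies
$$G_\nu=F,\qquad\|\nu\|=1,\qquad\nu(\R)=0.$$
Write $d\nu=e^{2i\theta(s)}d|\nu|$, and set
$$d\mu=\frac4V\,S(\cdot,a\cos\theta+b\sin\theta)^2\,d|\nu|.$$
Since $\int e^{2i\theta}d|\nu|=0$, we have $\mu(\R)=\frac2V\big(S(\cdot,a)^2+S(\cdot,b)^2\big)\le S$. Also $G_\mu(\lambda)(z)=VF(\lambda)$. Letting $\eta\to0$ and then $c\uparrow V$ in \eqref{Low} gives $W(z)\ge V|J|$. Hence $W(z)\ge2\pi V$.

For (b), choose $t_k\to\infty$ with $\rho(t_k)\le4^{-k}$, and choose $f$ with $\mu_f=S\sum_{k\ge1}2^{-k}\delta_{-t_k}$. Then $\im Q_{i-t_k}(x)\ge2^{-k}S(x)$ for real $x$. The lower bound in Proposition \ref{Comp} completes the proof.\qed

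\medskip
{\em Remark:} We do not determine the exact value of $W(z)$ at an individual point with $0<|S(z)|<V(z)$.

\section{Divergent sequences in $\PSL_2(\R)$}\label{Div}

In this section, $f$ is no longer assumed to lie in $\cD$. Consider points $\lambda_k=\xi_k+i\eta_k\in\H$, and the conjugates
$$f^k(z)=\frac{f(\xi_k\one+\eta_kz)-\xi_k}{\eta_k}.$$
Call the sequence $(\lambda_k)$ {\em admissible} for $f$ if $|\lambda_k|\to\infty$ and $f^k(i\one)\to i$. The second condition says that $f(\lambda_k\one)=\lambda_k+o(\eta_k)$, and it is automatic when $f\in\cD$. Call the sequence {\em tangential} if $|\xi_k|/\eta_k\to\infty$.

\begin{Theorem}\label{Seq}
Let $f:\H^n\to\H$ be holomorphic, and let $(\lambda_k)$ be admissible for $f$. Then $F(z)=\lim_{s\to\infty}f(sz)/s$ exists and lies in $\cD$. Let $\g$ be the linear map associated with $F$.
\begin{enumerate}
\item[(a)] If $\xi_k/\eta_k\to c\in\R$, then $f^k\to F_{-c}$.
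\item[(b)] If $(\lambda_k)$ is tangential, then $f^k\to\g$.
\end{enumerate}
All limits are locally uniform.
\end{Theorem}

For $n=2$, the existence of $F$ is contained in the results on directional derivatives in \cite{AMY}. The new assertion is (b), which we reduce to two variables.

We need Agler's theorem \cite{Ag} (see also \cite{AM}), transferred to $\H^2$ by the Cayley transform. It states that for every holomorphic $f:\H^2\to\H$, there are a Hilbert space $\mathcal H_1\oplus\mathcal H_2$ and a map $u=u_1\oplus u_2$ from $\H^2$ into it with
\begin{equation}\label{Agler}
f(z)-\ol{f(w)}=\sum_{j=1}^2(z_j-\ol{w_j})\langle u_j(z),u_j(w)\rangle,\qquad z,w\in\H^2.
\end{equation}

\begin{Lemma}\label{Two}
Let $n=2$ and $x\in\R^2$. Then $f^k(i\one+x)$ converges along every tangential admissible sequence, and the limit does not depend on the sequence.
\end{Lemma}

\pf Put $z^k=\lambda_k\one+\eta_kx$. By \eqref{SP}, $f(z^k)=\lambda_k+O(\eta_k)$. So $\|u(z^k)\|^2=\im f(z^k)/\eta_k$ is bounded.

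Take $z=z^k$ in \eqref{Agler} and divide by $\lambda_k$. Since $|\lambda_k|\to\infty$ and $\eta_k/\lambda_k\to0$, we find that $\langle u(z^k),u(w)\rangle\to1$ for every $w$. Therefore $u(z^k)$ converges weakly to the unique vector $v=v_1\oplus v_2$ in the closed span of $u(\H^2)$ with $\langle v,u(w)\rangle=1$ for all $w$. This vector depends neither on $x$ nor on the sequence.

In particular, $u(\lambda_k\one)\to v$ weakly. So $\|v\|^2=\lim\langle v,u(\lambda_k\one)\rangle=1$. Admissibility gives $\|u(\lambda_k\one)\|\to1$, and hence $u(\lambda_k\one)\to v$ in norm. By \eqref{Agler},
$$f^k(i\one+x)-\ol{f^k(i\one)}=\sum_j(2i+x_j)\langle u_j(z^k),u_j(\lambda_k\one)\rangle\longrightarrow2i+\sum_jx_j\|v_j\|^2.$$
Thus $f^k(i\one+x)\to i+\sum_jx_j\|v_j\|^2$.\qed

\medskip
\noindent{\em Proof of Theorem \ref{Seq}:}
Apply \eqref{SP} to $\lambda\one$ and $\lambda_k\one$, multiply by $\eta_k/|\lambda_k|^2$, and let $k\to\infty$. This gives $\im f(\lambda\one)\ge\im\lambda$. By admissibility, the infimum of $\im f(\lambda\one)/\im\lambda$ is therefore $1$. Hence $f(is\one)/s\to i$, and the maps $f(sz)/s$ form a normal family as $s\to\infty$.

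These maps converge at $z=iy$ for every $y\in(0,\infty)^n$, because $\zeta\mapsto f(\zeta y)$ is a self-map of $\H$. Such points form a set of uniqueness, so $F$ exists. It satisfies $F(is\one)=is$ for all $s>0$, so $F\in\cD$.

In case (a), we have $\eta_k\to\infty$. With $c_k=\xi_k/\eta_k$,
$$f^k(z)=\frac{f\big(\eta_k(z+c_k\one)\big)}{\eta_k}-c_k\longrightarrow F(z+c\one)-c.$$

For (b), let $x\in\R^n\setminus\R\one$, and apply Lemma \ref{Two} to $f\circ\Lambda$, with $\Lambda$ as in \eqref{Slice}. We conclude that $f^k(i\one+x)$ has the same limit along all tangential admissible sequences. It remains to identify this limit using one such sequence.

By Theorem \ref{Main}, $F_{-k}\to\g$. By the computation in (a), the conjugate of $f$ associated with the point $s(k+i)$ tends to $F_{-k}$ as $s\to\infty$. So if $s_k\to\infty$ fast enough, the points $s_k(k+i)$ form a tangential sequence along which the conjugates tend to $\g$. That sequence is admissible, since $\g(i\one)=i$.

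Hence $f^k(i\one+x)\to\g(i\one+x)$ along every tangential admissible sequence. The $f^k$ form a normal family and the points $i\one+x$ form a set of uniqueness, so (b) follows.\qed

\medskip
Taking $\lambda_k=i-t_k$ gives the following.

\begin{Corollary}\label{Basin}
Let $f:\H^n\to\H$ be holomorphic. Then $f_t$ converges to an element of $\cD$ as $t\to+\infty$ if and only if $f_t(i\one)\to i$. In that case the limit is linear. The same holds for $t\to-\infty$.
\end{Corollary}

{\em Remark:} The value $i$ matters. For any $\vn>0$, the map $f=\g+\vn(2i+e^{iz_1}-e^{iz_2})$ has $f_t(i\one)=i+2i\vn$ for all $t$, but its orbit is periodic and nonconstant.

\medskip
We return to $f\in\cD_\alpha$. Extend $\mu_f$ to $\partial\H=\R\cup\{\infty\}$ by giving $\infty$ the mass $S-M_f$. Then
\begin{equation}\label{Equi}
\mu_{\gamma\cdot f}=\gamma_*\mu_f,\qquad\gamma\in\PSL_2(\R).
\end{equation}
For affine $\gamma$ this is a change of variables. For $\gamma(\lambda)=-1/\lambda$, it follows from \eqref{Inv} and the identity
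$$\frac{\lambda^{-2}}{s+1/\lambda}-\frac1\lambda=\frac1{-1/s-\lambda},\qquad s\in\partial\H.$$
These maps generate the group.

For each $r\in\partial\H$, choose $\gamma$ with $\gamma(\infty)=r$, and put
$$h_r=\gamma\cdot\g,\qquad F^r(z)=\lim_{s\to\infty}s^{-1}(\gamma^{-1}\cdot f)(sz).$$
For $r=\infty$, take $\gamma$ to be the identity. The maps $h_r$ make up the orbit of $\g$. By \eqref{Equi} and Proposition \ref{Comp}, $h_r$ is the only element of $\cD_\alpha$ with measure $S\delta_r$.

\begin{Corollary}\label{Orbit}
The closure of the $\PSL_2(\R)$-orbit of $f\in\cD_\alpha$ is the union of the orbit of $f$, the set $\{h_r:r\in\partial\H\}$, and the orbits of the maps $F^r$ with $r$ an atom of $\mu_f$. In particular, it is a countable union of orbits.
\end{Corollary}

\pf All the listed maps lie in the closure, by Theorem \ref{Main} and the definition of $F^r$.

Conversely, suppose $\gamma_k\to\infty$ and $\gamma_k\cdot f$ converges. Passing to a subsequence, we may assume $\lambda_k=\gamma_k^{-1}(i)$ tends to some $r\in\partial\H$. After conjugating $f$, we may assume $r=\infty$. Then $\gamma_k\cdot f=\kappa_k\cdot f^k$, where $\kappa_k$ lies in the compact stabilizer of $i$. By Theorem \ref{Seq}, the limit lies in the orbit of $\g$ or of $F^\infty$.

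The form attached to $F^\infty$ is $\lim_{s\to\infty}sQ_{s\lambda}=-M_f/\lambda$. So $\mu_{F^\infty}=M_f\delta_0+(S-M_f)\delta_\infty$. If $\infty$ is not an atom of $\mu_f$, this equals $S\delta_0$, and $F^\infty=h_0$.\qed

\section{Hermitian symmetric spaces}\label{HSS}

We work with domains of the form
\begin{equation}\label{Sieg}
X=\{(z,u,w)\in\C^m\times\C^p\times B:\ \im z-P(u,w)\in\Omega\}.
\end{equation}
Here $\Omega\subset\R^m$, $m\ge1$, is an open convex cone containing no line, and $B\subset\C^q$ is a bounded domain containing $0$. The map $P$ is continuous with values in $\ol\Omega$, and satisfies $P(0,w)=0$ and $|P(u,w)|\ge c|u|^2$ for some $c>0$. We allow $p=0$ and $q=0$. A vector $e\in\Omega$ determines the disk $\lambda\mapsto(\lambda e,0,0)$ and the translations $z\mapsto z+te$.

This setting includes every totally geodesic holomorphic disk in a Hermitian symmetric space of noncompact type. The partial Cayley transform \cite{WK}, \cite[\S10]{Lo} puts the space and the disk in the form above, with a unipotent subgroup associated with the disk acting by these translations. In that realization,
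$$P(u,w)=\re H\big(u,(I+T_w)^{-1}u\big),$$
where $H$ is an $\Omega$-positive Hermitian map, and $T_w$ is conjugate-linear, symmetric for $\re H$, and has real eigenvalues in $(-1,1)$. Diagonalizing $T_w$ over $\R$ gives $P(u,w)-\frac12H(u,u)\in\ol\Omega$, so our conditions on $P$ hold.

In the symmetric case, $q=0$ means that the disk is the diagonal of a maximal polydisk. The condition $p=0$ means that the disk is the diagonal of a maximal polydisk in a direct factor of tube type.

Let $X'$ be a second domain of the form \eqref{Sieg}, with primed data. Let $\cD(X,X')$ consist of the holomorphic maps $f:X\to X'$ with $f(\lambda e,0,0)=(\lambda e',0,0)$. The translation flow on this family is
$$f_t(z,u,w)=f(z-te,u,w)+(te',0,0).$$

\begin{Theorem}\label{Sym}
Suppose $\dim X\ge2$. If $p=0$ and $q'=0$, then for each $f\in\cD(X,X')$ there is a real linear map $L$ such that $f_t(z,w)\to(Lz,0)$ locally uniformly as $|t|\to\infty$. In every other case, $\cD(X,X')$ contains a nonconstant periodic orbit.
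\end{Theorem}

\pf Call a real linear functional $\ell$ {\em normalized} for $X$ if it is positive on $\ol\Omega\setminus\{0\}$ and $\ell(e)=1$. Such functionals span the dual of $\R^m$. Each satisfies
\begin{equation}\label{Ell}
\im\ell(z)>c_\ell|u|^2\quad\text{on }X,
\end{equation}
for some $c_\ell>0$.

Suppose $p=q'=0$, and write $f=(f^1,f^2)$. Let $\ell'$ be normalized for $X'$, and put $h=\ell'\circ f^1:X\to\H$.

We first check that $h(\lambda e,w)=\lambda$ for all $w\in B$. Regard $\lambda\mapsto h(\lambda e,w)$ as a self-map of the unit disk. Its derivative at $0$ is holomorphic in $w$, has modulus at most $1$, and equals $1$ at $w=0$. So this derivative is identically $1$, and the Schwarz lemma shows that the self-map is the identity.

Given $x\in\R^m$, choose $R$ with $e\pm x/R\in\Omega$. For fixed $w$, the function
$$(\zeta_1,\zeta_2)\mapsto h\Big(\tfrac{\zeta_1}2(e+x/R)+\tfrac{\zeta_2}2(e-x/R),\,w\Big)$$
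belongs to $\cD$, with $n=2$. Apply Theorem \ref{Main} at the point $(i+R,i-R)$. We get
$$h(ie+x-te,w)+t\longrightarrow i+L_w(x),$$
where $L_w$ is the differential of $h(\cdot,w)$ at $ie$, and $L_w(x)$ is real. Since $L_w(x)$ is holomorphic in $w$, it is independent of $w$. By normality and the identity theorem, $\ell'\circ f_t^1$ converges locally uniformly to a real linear function of $z$. Varying $\ell'$ gives $f^1_t\to Lz$, with $Le=e'$.

By \eqref{Ell} for $X'$, the maps $f^2_t$ are locally bounded, and any limit $k$ satisfies $c_{\ell'}|k(z,w)|^2\le\im\ell'(Lz)$. For real $x$, this gives
$$c_{\ell'}|k(x+\lambda e,w)|^2\le\im\lambda.$$
A holomorphic function on $\H$ that tends to zero along $\R$ vanishes identically. So $k=0$.

For the remaining cases, let $\ell$ be normalized for $X$. If $p>0$, take
$$f=\Big(\big(\ell(z)+c_\ell u_1^2e^{i\ell(z)}\big)e',\,0,\,0\Big).$$
This maps into $X'$ by \eqref{Ell}. The perturbation is the familiar source of nonunique left inverses in the ball; compare \cite{KZ}.

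If $p=0$ and $q'>0$, then either $q>0$ or $m\ge2$. In the first case put $b=w_1e^{i\ell(z)}$. In the second put $b=e^{i\ell(z)}-e^{i\tilde\ell(z)}$, where $\tilde\ell\ne\ell$ is also normalized. Then $b$ is bounded, is not identically zero, and vanishes on the disk. Take $f=(\ell(z)e',0,bv)$ for a small nonzero $v\in\C^{q'}$.

In each of these examples, the flow multiplies the nonlinear term by $e^{-it}$.\qed

\section{Appendix: Estimates for Cauchy transforms}

We claim no novelty for the following one-variable facts, and include proofs to make the constants checkable. The positive case of the first lemma is the classical harmonic measure argument; compare \cite{Da}. The complex case corresponds to the sharp weak-type bound for the Riesz projection; see \cite{Os}. Our proof is a deterministic form of the stopping-time device of Varopoulos \cite{Va}.

\begin{Lemma}\label{Weak}
For every finite complex measure $\nu$ on $\R$ and all $\eta,\vn>0$,
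$$\big|\{t:|G_\nu(t+i\eta)|\ge\vn\}\big|\le2\pi\|\nu\|/\vn.$$
If $\nu$ is positive, then $2\pi$ can be replaced by $4$.
\end{Lemma}

\pf Assume $\vn=1$ and $\nu\ne0$. Put $A(\lambda)=G_\nu(\lambda+i\eta)$ and $E=\{t:|A(t)|\ge1\}$. Every bounded continuous function $\Psi$ on $\H\cup\R$ which is superharmonic on $\H$ satisfies
\begin{equation}\label{Poi}
\int_\R\Psi(t)\frac{Y^2}{t^2+Y^2}\,dt\le\pi Y\Psi(iY),\qquad Y>0.
\end{equation}

If $\nu$ is positive, then $A$ takes values in $\H$. The function $\Psi=\frac2\pi\arg\frac{1+A}{1-A}$ is bounded, positive and harmonic, and $\Psi\ge1$ on $E$. As $Y\to\infty$, we have $\pi Y\Psi(iY)\to4\|\nu\|$. So \eqref{Poi} gives $|E|\le4\|\nu\|$.

In general, put $B(\lambda)=G_{\ol\nu}(\lambda+i\eta)$ and $D=A-\ol B$. Then $D$ is $2\pi i$ times a Poisson integral of $\nu$. So $|D|$ is subharmonic and $\int_\R|D|\le2\pi\|\nu\|$. Where $|A|\le1$, we have
$$\re(AB)=|A|^2-\re(D\ol A)\ge|A|^2-|D|.$$
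Define
$$\Psi=\begin{cases}\min\{\re(AB),\,1-|D|\}&\text{where }|A|<1,\\ 1-|D|&\text{where }|A|\ge1.\end{cases}$$
The preceding inequality shows that $\Psi$ is continuous and that $\Psi\ge\chi_E-|D|$ on $\R$.

Where $|A|<1$, the function $\Psi$ is a minimum of superharmonic functions. At any other point, it touches the superharmonic function $1-|D|$ from below, so it satisfies the mean value inequality there too. Thus $\Psi$ is superharmonic. For large $Y$, we have $\Psi(iY)\le\re(AB)(iY)=O(Y^{-2})$. Letting $Y\to\infty$ in \eqref{Poi} gives $|E|\le\int_\R|D|$.\qed

\begin{Lemma}\label{Asy}
Let $\nu$ be a finite complex measure on $\R$, and let $\eta>0$. Then
$$\lim_{\vn\to0}\vn\,\big|\{t:|G_\nu(i\eta-t)|>\vn\}\big|=2|\nu(\R)|.$$
Moreover, $tG_\nu(i\eta-t)\to\nu(\R)$ as $|t|\to\infty$ outside a set of finite logarithmic measure.
\end{Lemma}

\pf If $\nu$ has compact support, then $G_\nu(i\eta-t)=\nu(\R)/t+O(t^{-2})$, and the first assertion is clear. In general, given $0<\delta<1$, write $\nu=\nu'+\nu''$ with $\nu'$ compactly supported and $\|\nu''\|\le\delta^2$. By Lemma \ref{Weak}, $|G_{\nu''}(i\eta-t)|\le\delta\vn$ outside a set of measure at most $2\pi\delta/\vn$. So the lower and upper limits in question lie between
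$$\frac{2|\nu'(\R)|}{1+\delta}-2\pi\delta\quad\text{and}\quad\frac{2|\nu'(\R)|}{1-\delta}+2\pi\delta.$$
Now let $\delta\to0$.

For the second assertion, let $I_k=\{2^k\le|t|<2^{k+1}\}$ for $k\ge0$. Let $\nu_k$ be the restriction of $\nu$ to $\{2^{k-1}\le|s|<2^{k+2}\}$. If $t\in I_k$ and $s$ lies outside this last set, then $|t/(s+t-i\eta)|\le2$. By dominated convergence,
$$tG_{\nu-\nu_k}(i\eta-t)\to\nu(\R)\qquad(t\in I_k,\ k\to\infty).$$
Since $\sum_k\|\nu_k\|<\infty$, there are positive numbers $\delta_k\to0$ with $\sum_k\|\nu_k\|/\delta_k<\infty$. By Lemma \ref{Weak}, the set
$$E_k=\{t\in I_k:|G_{\nu_k}(i\eta-t)|>2^{-k}\delta_k\}$$
has measure at most $2\pi\,2^k\|\nu_k\|/\delta_k$. So $\bigcup_kE_k$ has finite logarithmic measure. For $t\in I_k\setminus E_k$, we have $|tG_{\nu_k}(i\eta-t)|\le2\delta_k$, which tends to $0$.\qed

\end{document}
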